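\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Zbf}{\mathbf{Z}}
\newcommand{\abf}{\mathbf{a}}
\newcommand{\gbf}{\mathbf{g}}
\newcommand{\wbf}{\mathbf{w}}
\renewcommand{\H}{\mathrm{H}}
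\newcommand{\B}{\mathrm{B}}
\newcommand{\Bcal}{\mathcal{B}}

\title{Homogeneous spaces with transcendental $R$-equivalence:\\ a Hasse principle and an exact count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a finite $p$-group of nilpotency class $2$ and let $X=\SL_n/F$. We determine $X(k)/R$ for every number field $k$ with sufficiently many roots of unity. It has exactly $|\B_0(F)|^{s-1}$ elements, where $\B_0(F)$ is the Bogomolov multiplier and $s$ is the number of places of $k$ above $p$. Transcendental Brauer classes form a complete system of invariants. More generally, under a condition on the places above $p$, we prove that $R$-equivalence on $X$ satisfies the Hasse principle and agrees locally with Brauer equivalence. We obtain chains of rational curves between two points from rational points of an auxiliary homogeneous space, on which one $p$-adic place of large degree removes the whole Brauer--Manin obstruction.
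\end{abstract}

{\em 2020 Mathematics subject classifications (MSC).} 11R34, 12F12, 14G12, 14M17.

\tableofcontents

\section{Introduction}

\subsection{Context}

Two rational points of a variety $X$ over a field $k$ are {\em $R$-equivalent} if one can pass from the first to the second in finitely many steps, each step joining two points of $f(U(k))$ for some $k$-morphism $f\colon U\to X$ with $U$ open in $\mathbf{P}^1_k$. Manin introduced this relation \cite{Manin}. The quotient $X(k)/R$ measures how far the points of $X$ are from admitting one rational parametrization.

For smooth $X$, a class in the unramified Brauer group $\Br_{\nr}(X)$ takes the same value at $R$-equivalent points. Two points that no such class distinguishes are called {\em Brauer equivalent}. We write $\Br_0(X)$ for the image of $\Br(k)$, and put
\[
\Bcal(X):=\Br_{\nr}(X)/\Br_0(X).
\]

Let $X$ be rationally connected over a number field. Colliot-Th\'el\`ene's conjecture on the Brauer--Manin obstruction predicts the image of the map
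\begin{equation}\label{eq:LocalGlobal}
X(k)/R\longrightarrow\prod_v X(k_v)/R,
\end{equation}
but says nothing about its fibres. For proper $X$ the local factors are finite \cite{Kollar99}, while the global set is understood in few cases; see the survey \cite{CT}. Colliot-Th\'el\`ene and Sansuc computed it for tori, and their flasque resolutions also handle $\SL_n/F$ for commutative $F$ \cite{CTS77,CTS87}. Gille proved its finiteness for reductive groups \cite{Gille}. For complete intersections of large dimension, see \cite[Theorem~7.6]{Zhang}. In these cases the unramified Brauer group is algebraic.

Homogeneous spaces with finite noncommutative stabilizers behave differently. For $X=\SL_n/F$, the group $\Br_{\nr}(X_{\bar k})$ is the {\em Bogomolov multiplier} $\B_0(F)$, formed by the classes in $\H^2(F,\Qbf/\Zbf)$ that vanish on all abelian subgroups. It can be nonzero for $p$-groups of class $2$, and then $X$ is not stably rational even over $\bar k$ \cite{Saltman,Bogomolov}. Transcendental classes can obstruct weak approximation \cite{DLAN}. Linh recently showed that, for stabilizers of class $2$, they can also obstruct the Hasse principle \cite{Linh}.

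The closure of the set of rational points is known, by Harpaz and Wittenberg for supersolvable stabilizers \cite{HW} and by Demeio for solvable ones \cite{Demeio}. We take up the next question, which is whether the Brauer group also classifies the rational points up to $R$-equivalence.

Let $F\subseteq\SL_n(k)$ be finite and let $x_0$ be the base point of $X=\SL_n/F$. Write $A^\vee:=\Hom(A,\Qbf/\Zbf)$. Each place $v$ gives a map
\[
\ev_v\colon X(k_v)/R\longrightarrow\Bcal(X_{k_v})^\vee,\qquad \ev_v(x)(b):=\inv_v\bigl(b(x)-b(x_0)\bigr).
\]

\begin{thm}\label{thm:Main}
Let $F$ be a finite $p$-group of nilpotency class at most $2$. There exist a power $q$ of $p$ and an integer $D$, depending only on $F$, with the following property. Let $k$ be a number field containing $\mu_p$ such that
\begin{itemize}
\item[(a)] $[k_v:\Qbf_p]\ge D$ for every place $v\mid p$;
\item[(b)] some place $v_0\mid p$ has a unique extension to $k(\mu_q)$.
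\end{itemize}
Then the following hold for $X=\SL_n/F$ over $k$.
\begin{enumerate}
\item\label{Main:1} The map $\ev_v$ is bijective for $v\mid p$. For all other places, $X(k_v)/R$ is a point.
\item\label{Main:2} The map \eqref{eq:LocalGlobal} is injective, and the maps $\ev_v$ induce a bijection
\[
X(k)/R\overset{\cong}{\longrightarrow}\Ker\Bigl(\bigoplus_{v\mid p}\Bcal(X_{k_v})^\vee\longrightarrow\Bcal(X)^\vee\Bigr).
\]
\item\label{Main:3} Every $R$-equivalence class in $X(k)$ has the form $f(U(k))$, for one morphism $f\colon U\to X$ defined on an open subset $U$ of an affine space.
\end{enumerate}
\end{thm}

Conditions (a) and (b) hold once $k$ has enough roots of unity. The answer then depends on $k$ only through the number of its $p$-adic places.

\begin{coro}\label{coro:Count}
For $F$ as above, there is a power $q'$ of $p$ such that, for every number field $k\supseteq\mu_{q'}$ with $s$ places above $p$, one has
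\[
X(k)/R\cong\Bigl\{(\varphi_v)\in\bigoplus_{v\mid p}\B_0(F)^\vee:\ \sum_v\varphi_v=0\Bigr\},\qquad |X(k)/R|=|\B_0(F)|^{s-1}.
\]
Over such a field, every algebraic unramified Brauer class on $X$ is constant.
\end{coro}

A transfer argument gives a statement over fields of small degree.

\begin{coro}\label{coro:Cycles}
Let $F$ be as above. Let $k$ be a number field in which some place above $p$ has a unique extension to $k(\mu_{p^\infty})$, for instance $k=\Qbf$. For $x,x'\in X(k)$, the following are equivalent.
\begin{itemize}
\item[(i)] The points $x,x'$ are Brauer equivalent on $X_{k_v}$ for all $v\mid p$.
\item[(ii)] They become $R$-equivalent over an extension of $k$ of degree prime to $p$.
\item[(iii)] They are rationally equivalent on a smooth compactification of $X$.
\end{itemize}
\end{coro}

Our constants $q$ and $D$ are explicit but very large. We do not determine $X(k)/R$ when (a) or (b) fails, or for general $p$-groups. The existence of rational points for nonsolvable stabilizers is not addressed here.

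\subsection{Organization of the manuscript}

A point of $X(k)$ gives a homomorphism $\rho\colon\Gal(\bar k/k)\to F$, up to conjugation. One can move it along a rational curve by twisting $\rho$ with a Kummer cocycle valued in an abelian normal subgroup of $F$. Such moves go back to \cite{CTS87} in the commutative case. Twisting arguments of this kind also underlie the tame local results of Gille and Moret-Bailly; see \cite{MB}.

In Section~\ref{sec:Chains}, we encode a fixed sequence of moves by a finite $k$-group $W$ with a surjection onto $F\times F$. Joining $\rho$ to $\rho'$ by these moves means lifting $(\rho,\rho')$ to $W$. This amounts to finding a rational point on a homogeneous space $Y(\rho,\rho')$ whose stabilizer is a $p$-group. Studying $R$-equivalence through points on spaces of curves is a familiar strategy for complete intersections, cf.\ \cite{Pirutka}. Here the space is homogeneous, so the theorem of Harpaz and Wittenberg applies to it. It always has points at the places away from $p$.

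Section~\ref{sec:Local} treats the places above $p$. Over a $p$-adic field of large degree, an embedding problem for $p$-groups is solvable as soon as its abelianization is. This phenomenon was found by Ishkhanov and Lur'e \cite{IL}, and we give a short proof of the version we need. We draw two consequences. First, for a pair in general position, the only local obstructions to a point on $Y(\rho,\rho')$ come from unramified Brauer classes on $X$. Second, any group of nonconstant Brauer classes of bounded order on $Y(\rho,\rho')$ takes all possible values at local points.

In Section~\ref{sec:Global}, the second consequence lets us cancel the Brauer--Manin obstruction on $Y(\rho,\rho')$ by changing one local point. We never compute the Brauer group of this space; a bound on its order suffices. This mechanism is opposite to the one in \cite{Linh}. There the stabilizer is large compared with the local degrees, which forces the transcendental class to have constant local values.

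\section{Construction of the spaces of chains}\label{sec:Chains}

All fields have characteristic $0$, and Galois homomorphisms and cocycles are continuous. We write $\Gamma_K:=\Gal(\bar K/K)$, and $\mu$ for the Galois module of all roots of unity.

Let $Y$ be a homogeneous space of some $\SL_m$ over $K$, with finite geometric stabilizer $N$. Its fundamental group is an extension
\begin{equation}\label{eq:Extension}
1\longrightarrow N\longrightarrow E\longrightarrow\Gamma_K\longrightarrow1.
\end{equation}
We use the following facts.
\begin{itemize}
\item[(F1)] Every extension of $\Gamma_K$ by a finite group arises from some $Y$ \cite[Corollaire~3.3]{DLA}. For $K'\supseteq K$, the $\SL_m(K')$-orbits on $Y(K')$ correspond to the $N$-conjugacy classes of lifts $\Gamma_{K'}\to E$ of $\Gamma_{K'}\to\Gamma_K$.
\item[(F2)] One has $\Br(Y)=\H^2(E,\mu)$, and evaluation at a point is pullback along the corresponding lift \cite[Propositions~3.2 and~3.4]{LA}. In particular $\Br(Y_{\bar K})=\H^2(N,\mu)$. The algebraic classes modulo constants embed in $\H^1(K,\hat N)$, where $\hat N:=\Hom(N,\mu)$.
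\item[(F3)] Suppose that $K$ is a number field and that $N$ has a filtration by normal subgroups of $E$ with cyclic quotients. Then $Y(K)$ is dense in the set of families in $\prod_vY(K_v)$ orthogonal to $\Br_{\nr}(Y)$ \cite[Th\'eor\`eme~B]{HW}.
\end{itemize}
We say that $Y$, or $E$, is {\em of $p$-type} if $N$ is a $p$-group and the image of $E$ in $\operatorname{Aut}(N)$ is a $p$-group. The filtration required in (F3) then exists.

\begin{lemm}\label{lemm:BrauerSize}
Let $L/K$ be a finite Galois extension containing $\mu_{|N|}$, over which \eqref{eq:Extension} becomes the direct product $N\times\Gamma_L$. Then the algebraic part of $\Bcal(Y)$ lies in $\H^1(\Gal(L/K),\hat N)$. Consequently:
\begin{enumerate}
\item the order of $\Bcal(Y)$ divides $|\H^1(\Gal(L/K),\hat N)|\cdot|\H^2(N,\mu)|$;
\item if $K'/K$ is linearly disjoint from $L$, then $\Bcal(Y)\to\Bcal(Y_{K'})$ is injective.
\end{enumerate}
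\end{lemm}
\begin{proof}
Let $b$ be an unramified algebraic class, with image $c\in\H^1(K,\hat N)$. Up to sign and a constant, $b_L$ is the cup product of $c_L\in\Hom(\Gamma_L,\hat N)$ with the projection $N\to N^{\ab}$.

Take any homomorphism $o\colon\mu_{|N|}\to N$. Composing it with the Kummer character of $t$ gives a point of $Y(L((t)))$. Up to sign, the value of $b$ at this point has residue
\[
\gamma\longmapsto c_L(\gamma)\circ o\in\Hom(\mu_{|N|},\mu)=\Zbf/|N|.
\]
This residue vanishes for all $o$, so $c_L=0$. The first assertion follows from inflation--restriction. The two consequences follow from (F2) and the injectivity of inflation on $\H^1$.
\end{proof}

\subsection{The groups of moves}

From now on, $F$ is a nontrivial $p$-group of class at most $2$ and exponent $e$, and $X=\SL_n/F$. Ground fields contain $\mu_p$ unless stated otherwise. By (F1), a point of $X(K)$ determines a conjugacy class of homomorphisms $\Gamma_K\to F$, and we say that these homomorphisms {\em represent} the point. Brauer classes on $X$ can be evaluated at homomorphisms.

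For $g\in F$, let $A_g$ be the normal closure of $g$. It is contained in $\langle g\rangle Z(F)$, hence abelian. This is our only use of the hypothesis on the nilpotency class. Put
\[
O_g:=\Hom(\mu_e,A_g),\qquad P_g:=\operatorname{Maps}(O_g,\mu_e).
\]
These carry commuting actions of $\Gamma_K$ and of $F$, the latter through conjugation on $A_g$. The homomorphism
\[
\pi\colon P_g\longrightarrow A_g,\qquad u\longmapsto\prod_{o\in O_g}o(u(o))
\]
is surjective and equivariant for both actions. So the finite $K$-group $W_g:=P_g\rtimes F$ has two homomorphisms to $F$, namely
\[
\partial_0(u,h):=h,\qquad\partial_1(u,h):=\pi(u)h.
\]
They have the common section $h\mapsto(1,h)$. Since $A_g$ acts trivially on $P_g$, the map $(u,h)\mapsto(u^{-1},\pi(u)h)$ is an automorphism of $W_g$. It exchanges $\partial_0$ and $\partial_1$.

For a sequence $\gbf=(g_1,\dots,g_m)$ in $F$, put
\[
W_{\gbf}:=\Bigl\{(w_i)\in\prod_iW_{g_i}:\ \partial_1w_i=\partial_0w_{i+1}\text{ for }i<m\Bigr\},
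\]
with $\partial_0(w_i)_i:=\partial_0w_1$ and $\partial_1(w_i)_i:=\partial_1w_m$. Given $\rho,\rho'\colon\Gamma_K\to F$, a {\em $\gbf$-chain from $\rho$ to $\rho'$} is a cocycle $\lambda\colon\Gamma_K\to W_{\gbf}$ with $\partial_0\lambda=\rho$ and $\partial_1\lambda=\rho'$. A {\em $g$-move} is a chain for the one-term sequence $(g)$.

Explicitly, a $g$-move starting at $\rho$ is a cocycle $u$ with values in the twisted module ${}_\rho P_g$. It ends at
\begin{equation}\label{eq:Move}
\rho'(\gamma)=\pi(u_\gamma)\rho(\gamma).
\end{equation}
Let $\Lambda$ be the \'etale $K$-algebra attached to the twisted $\Gamma_K$-set ${}_\rho O_g$. Then
\begin{equation}\label{eq:Kummer}
{}_\rho P_g=R_{\Lambda/K}\mu_e,\qquad\H^1(K,{}_\rho P_g)=\Lambda^\times/\Lambda^{\times e}.
\end{equation}
Cohomologous cocycles have conjugate endpoints. Chains can be concatenated, reversed, and conjugated by elements of $F$. They can also be lengthened by inserting trivial moves.

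Fix a sequence $\abf$ listing each element of $F$ once. Let $\wbf:=\abf\abf\abf$ be its threefold concatenation, and set
\begin{equation}\label{eq:Constants}
W:=W_{\wbf},\qquad q:=|W|,\qquad D:=2q^{2q^2+1}+2.
\end{equation}
The subgroups $A_g$ cover $F$, so $(\partial_0,\partial_1)\colon W_{\gbf}\to F\times F$ is surjective for $\gbf=\abf$ and for $\gbf=\wbf$. In particular, $q$ is a power of $p$ divisible by $|F|^2$.

For these two sequences, consider the group
\[
E_{\gbf}(\rho,\rho'):=\{(w,\gamma)\in W_{\gbf}\rtimes\Gamma_K:\ \partial_0w=\rho(\gamma),\ \partial_1w=\rho'(\gamma)\}.
\]
It is an extension of $\Gamma_K$ by $\Ker(\partial_0,\partial_1)$, and its sections are the $\gbf$-chains from $\rho$ to $\rho'$. Let $Y_{\gbf}(\rho,\rho')$ be an associated homogeneous space. It is of $p$-type, since $\Gamma_K$ acts on $W_{\gbf}$ through the $p$-group $\Gal(K(\mu_e)/K)$. We omit the subscript when $\gbf=\wbf$.

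Lemma~\ref{lemm:BrauerSize} applies to $X$ with $L=K(\mu_q)$. It applies to $Y(\rho,\rho')$ with $L$ the extension of $K(\mu_q)$ cut out by $(\rho,\rho')$. In both cases $[L:K]\le q^2$ and the stabilizer has order at most $q$. Counting cochains, we find that
\begin{equation}\label{eq:Bound}
\Bcal(X)\text{ and }\Bcal(Y(\rho,\rho'))\text{ are $p$-groups of order at most }q^{2q^2}.
\end{equation}

\subsection{Rational parametrization of the endpoints}

\begin{prop}\label{prop:Family}
Fix a sequence $\gbf$ and $\rho\colon\Gamma_K\to F$. There exist an open subset $U$ of an affine space over $K$ and a morphism $f\colon U\to X$ with the following property. For every $K'\supseteq K$, the set $f(U(K'))$ consists of the points represented by endpoints of $\gbf$-chains over $K'$ starting at $\rho|_{K'}$.

In particular, two points of $X(K)$ whose homomorphisms are joined by a chain are $R$-equivalent.
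\end{prop}
\begin{proof}
We first construct an affine open subset $U$ of an affine space and an $F$-torsor $T\to U$ whose fibres over $U(K')$ give exactly the conjugacy classes of the endpoints. For the empty sequence, take $U=\operatorname{Spec}K$ and the torsor defined by $\rho$.

Suppose that $(U,T)$ has been constructed for a sequence, and append $g$. Twisting $O_g$ by $T$ gives a finite \'etale cover $U'\to U$, and the twist of $P_g$ is $R_{U'/U}\mu_e$. Choose generators $f_1,\dots,f_r$ of the $\mathcal O(U)$-module $\mathcal O(U')$. Let $U_+\subseteq U\times\mathbf A^r$ be the open subset on which the norm of $\sum y_if_i$ is invertible.

The $e$-th roots of $\sum y_if_i$ form a torsor under the twist of $P_g$ over $U_+$. This gives a $W_g$-torsor lifting $T$ along $\partial_0$. Push it forward along $\partial_1$. Over each $K'$-point of $U$, the sum $\sum y_if_i$ takes every invertible value in the fibre algebra. By \eqref{eq:Kummer}, the new $F$-torsor has the required fibres.

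Finally, a morphism $U\to X$ inducing $T$ is the same as an equivariant map $T\to\SL_n$, where $F$ acts on the right. The equivariant maps from $T$ to the space of $n\times n$ matrices form a vector bundle on $U$, and the determinant of such a map descends to $U$. As before, adjoin coefficients for a finite generating set of sections, and invert the determinant $\delta$ of the resulting linear combination. Multiplying this combination on the left by $\operatorname{diag}(\delta^{-1},1,\dots,1)$ defines $f$. Every equivariant map from a fibre of $T$ to $\SL_n$ is obtained in this way.

For the last assertion, note that $\rho$ is the endpoint of the trivial chain and that any two points of $U(K)$ lie on a line.
\end{proof}

\subsection{Existence of chains away from $p$}

\begin{lemm}\label{lemm:Tame}
Let $K$ be a complete discretely valued field with residue field $\kappa$ of characteristic different from $p$. Every $\rho\colon\Gamma_K\to F$ is joined by one move to an unramified homomorphism $\rho_0$.
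\end{lemm}
\begin{proof}
The homomorphism $\rho$ is tame. A compatible system of roots of a uniformizer writes the tame Galois group as $I\rtimes\Gamma_\kappa$, and gives a Kummer cocycle $c\colon\Gamma_K\to\mu_e$ that is trivial on $\Gamma_\kappa$. On $I$ we have $\rho=o\circ c$ for some $o\colon\mu_e\to F$. Let $\rho_0$ be the composite of $\rho|_{\Gamma_\kappa}$ with the projection to $\Gamma_\kappa$. Then
\begin{equation}\label{eq:Tame}
\rho(\gamma)=o(c_\gamma)\rho_0(\gamma),\qquad\rho_0(\gamma)\,o(z)\,\rho_0(\gamma)^{-1}=o(\gamma z).
\end{equation}
Let $g$ generate the image of $o$. The second identity says that $o$ is a fixed point of ${}_{\rho_0}O_g$. Placing $c$ in the coordinate $o$ thus gives a cocycle with values in ${}_{\rho_0}P_g$. By the first identity, this move ends at $\rho$.
\end{proof}

\begin{coro}\label{coro:Away}
Let $v\nmid p$ be a place of a number field $k\supseteq\mu_p$. Any two homomorphisms $\Gamma_{k_v}\to F$ are joined by a $\wbf$-chain.
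\end{coro}
\begin{proof}
Suppose that $v$ is finite. By Lemma~\ref{lemm:Tame}, it suffices to join two unramified homomorphisms by an $\abf$-chain. The group $W_{\abf}$ is unramified at $v$ and surjects onto $F\times F$. An unramified cocycle may take any value at Frobenius, so the chain exists.

Suppose that $v$ is real, so that $p=2$. Let $g$ be the image of complex conjugation under a given homomorphism. The surjection $o\colon\mu_e\to\langle g\rangle$ is Galois invariant, and a Kummer cocycle of $-1$ sends complex conjugation to a generator of $\mu_e$. Placing this cocycle in the coordinate $o$ joins the trivial homomorphism to the given one. The complex case is clear.
\end{proof}

The same argument over fields of Laurent series gives a criterion for a Brauer class to be unramified.

\begin{lemm}\label{lemm:Unramified}
Fix $\rho'\colon\Gamma_K\to F$ and $b\in\Br(X)$. Suppose that $b(\theta)=0$ whenever $K'\supseteq K$ and there is a $\wbf$-chain from $\theta\colon\Gamma_{K'}\to F$ to $\rho'|_{K'}$. Then $b\in\Br_{\nr}(X)$.
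\end{lemm}
\begin{proof}
The completion of $K(X)$ at a discrete valuation trivial on $K$ is $K$-isomorphic to $\kappa((t))$ for some $\kappa\supseteq K$. Let $\theta$ represent the generic point over this completion. Lemma~\ref{lemm:Tame} joins $\theta$ by one move to a homomorphism $\theta_0$ defined over $\kappa$.

Let $\kappa'$ be the function field of $Y_{\abf}(\theta_0,\rho'|_\kappa)$. Over $\kappa'((t))$ there is a $\wbf$-chain from $\theta$ to $\rho'$, so $b(\theta)$ vanishes there. Its residue therefore dies in $\H^1(\kappa',\Qbf/\Zbf)$. Since $\kappa$ is algebraically closed in $\kappa'$, the residue is already zero.
\end{proof}

\section{Chains at the places above $p$}\label{sec:Local}

In this section, $K$ is a finite extension of $\Qbf_p$ containing $\mu_p$. We write $[a,b]=aba^{-1}b^{-1}$. By the theorems of Demushkin, Serre and Labute (see \cite{Labute} and \cite[Chapter~III, \S9 and Chapter~VII, \S5]{NSW}), the maximal pro-$p$ quotient $\Gamma_K(p)$ has a pro-$p$ presentation with $[K:\Qbf_p]+2$ generators and one relator
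\begin{equation}\label{eq:Demushkin}
r=r_0\,[a_1,b_1]\cdots[a_h,b_h].
\end{equation}
Here the $a_j,b_j$ are distinct generators, and $r_0$ involves only the remaining ones, of which there are at most four. Thus $2h\ge[K:\Qbf_p]-2$.

\subsection{Embedding problems in large degree}

The next proposition is a version of the theorem of Ishkhanov and Lur'e \cite{IL}. Its proof is in the spirit of the stabilization of homomorphisms from surface groups to finite groups, cf.\ \cite[\S6]{DT}.

\begin{prop}\label{prop:Split}
Let \eqref{eq:Extension} be of $p$-type, with $[K:\Qbf_p]\ge2|N|+2$. The following are equivalent.
\begin{itemize}
\item[(i)] The extension splits.
\item[(ii)] The map $\Br(K)\to\H^2(E,\mu)$ is injective.
\item[(iii)] The transgression $\H^0(K,\hat N)\to\Br(K)$ is zero.
\end{itemize}
\end{prop}
\begin{proof}
Clearly (i) implies (ii), and (ii) is equivalent to (iii) by the five-term exact sequence. Assume (iii). Up to sign, the transgression is cup product with the class of $E/[N,N]$ in $\H^2(K,N^{\ab})$. By local duality, $E/[N,N]$ splits.

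We first pass to pro-$p$ groups. Let $J:=\Ker(\Gamma_K\to\Gamma_K(p))$. It has no nontrivial $p$-quotient, and $\H^2(J,\Zbf/p)=0$ because its fixed field has degree divisible by $p^\infty$. The outer action of $J$ on $N$ is trivial. Hence the centralizer of $N$ in the preimage of $J$ is a central extension of $J$ by $Z(N)$, and this extension has a unique splitting. Its image $J'$ is normal in $E$. The pro-$p$ group $\bar E:=E/J'$ is an extension of $\Gamma_K(p)$ by $N$, with pullback $E$. Moreover $\bar E/[N,N]$ splits.

We can therefore lift the generators to $\bar E$ so that the relator takes a value $\delta\in[N,N]$. Keep the same names for the lifts, and consider
\[
S_j:=\{[na_j,mb_j]\,[a_j,b_j]^{-1}:\ n,m\in N\}\subseteq N.
\]
We claim that the subgroup generated by $S_j$ contains $[N,N]$. Let $\alpha$ and $\beta$ be conjugation by $a_jb_ja_j^{-1}$ and by $[a_j,b_j]a_j^{-1}$. Expanding the commutator and renaming $a_jma_j^{-1}$ as $m$, we see that $S_j$ consists of the elements
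\[
d(n,m):=n\,m\,\alpha(n)^{-1}\beta(m)^{-1}.
\]
The claim follows from the identity
\[
d(n,1)^{-1}\,d(n,m)\,d(1,m)^{-1}=[\alpha(n),m].
\]

Put $c_j:=r_0\prod_{i<j}[a_i,b_i]$ and $S_j':=c_jS_jc_j^{-1}$. As the lifts of the $a_j,b_j$ vary, the relator takes all values in $S_1'\cdots S_h'\,\delta$. Each $S_j'$ contains $1$, so the sets $T_j:=S_1'\cdots S_j'$ increase, starting from $T_0=\{1\}$. Since $h\ge|N|$, there is an index $j$ with $T_{j-1}S_j'=T_{j-1}$. Then $T_{j-1}$ contains the subgroup generated by $S_j'$, hence contains $[N,N]$. Thus $\delta^{-1}\in T_h$, and some choice of lifts satisfies the relation. This choice splits $\bar E$, and therefore $E$.
\end{proof}

\begin{coro}\label{coro:Values}
Let $Y$ be a homogeneous space of $p$-type over $K$, with stabilizer $N$ and a point $y_0\in Y(K)$. Let $B\subseteq\Br(Y)/\Br(K)$ be a finite $p$-subgroup such that $[K:\Qbf_p]\ge2|N||B|+2$. For every $\varphi\in B^\vee$, there is $y\in Y(K)$ with
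\[
\inv\bigl(b(y)-b(y_0)\bigr)=\varphi(b)\qquad\text{for all }b\in B.
\]
\end{coro}
\begin{proof}
Identify $B$ with a group of classes vanishing at $y_0$. Write $B=\bigoplus_i\langle b_i\rangle$, with $b_i$ of order $m_i$. Let $c_i\in\Br(K)$ have invariant $\varphi(b_i)$. The class $b_i-c_i$ is killed by $m_i$, so it lifts to $\H^2(E,\mu_{m_i})$. These lifts define an extension $\tilde E$ of $E$ by $C:=\prod_i\mu_{m_i}$.

The kernel $\tilde N$ of $\tilde E\to\Gamma_K$ has order $|N||B|$. The group $\tilde E$ acts on $C$ and on $N$ through $p$-groups, and the automorphisms of $\tilde N$ that are trivial on both form a $p$-group. So $\tilde E$ is of $p$-type.

The kernel of $\H^2(E,\mu)\to\H^2(\tilde E,\mu)$ is the transgression of $\Hom(C,\mu)$, that is, the subgroup generated by the $b_i-c_i$. If $\sum n_i(b_i-c_i)$ is constant, then $\sum n_ib_i=0$. Hence $m_i\mid n_i$ for all $i$, and the constant is zero. By Proposition~\ref{prop:Split}, $\tilde E$ splits. The induced section of $E$ gives a point at which all the $b_i-c_i$ vanish.
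\end{proof}

\subsection{Pairs in general position}

Assume from now on that $[K:\Qbf_p]\ge D$. We say that $(\rho,\rho')$ is {\em in general position} if it maps $\Gamma_{K(\mu_q)}$ onto $F\times F$. This depends only on the conjugacy classes of $\rho$ and $\rho'$.

\begin{lemm}\label{lemm:General}
Let $\rho,\theta\colon\Gamma_K\to F$, and put $\Delta:=\Ker(\theta)\cap\Gamma_{K(\mu_q)}$. There is an $\abf$-chain from $\rho$ to a homomorphism $\rho_1$ with $\rho_1(\Delta)=F$.
\end{lemm}
\begin{proof}
Identify $\Hom(\Gamma_K,\mu_p)$ with $K^\times/K^{\times p}$, written additively. Let $\Sigma$ be the subspace spanned by the characters trivial on $\Delta$ and by the $\chi\circ\rho$ for $\chi\in\Hom(F,\mu_p)$. Then $|\Sigma|\le q|F|^2$.

Choose a minimal generating set $g_1,\dots,g_d$ of $F$, ordered as in $\abf$, and surjections $o_i\colon\mu_e\to\langle g_i\rangle$. Define $\chi_i\in\Zbf/p$ by $\chi(o_i(z))=z^{\chi_ie/p}$. If $\chi$ is nontrivial, some $\chi_i$ is nonzero.

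We make one $g_i$-move for each $i$ in turn. At step $i$, the orbit of $o_i$ under the currently twisted Galois action corresponds to a field $L_i/K$ of degree at most $|F|$. We use the move given in \eqref{eq:Kummer} by an element $f_i\in L_i^\times$, with the other coordinates trivial. The character $\chi\circ o$ is the same for all $o$ in this orbit, because $\mu_p\subseteq K$. By \eqref{eq:Move}, the move adds $\chi_i\nu_i$ to the composite with $\chi$, where $\nu_i$ is the class of $N_{L_i/K}(f_i)$.

By local class field theory, the norm group has index at most $|F|$. Since
\[
|K^\times/K^{\times p}|\ge p^{D+2}>q|F|^4,
\]
we can choose each $\nu_i$ outside the span of $\Sigma$ and $\nu_1,\dots,\nu_{i-1}$. The endpoint $\rho_1$ then satisfies
\[
\chi\circ\rho_1=\chi\circ\rho+\sum_i\chi_i\nu_i\notin\Sigma
\]
for every nontrivial $\chi$. Thus $\rho_1(\Delta)$ lies in no maximal subgroup of $F$.
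\end{proof}

Any pair can be put in general position by two applications of the lemma. First move $\rho$ to $\rho_1$, taking $\theta$ trivial. Then move $\rho'$, taking $\theta=\rho_1$.

\subsection{Existence of local chains}

\begin{prop}\label{prop:LocalChain}
Let $(\rho,\rho')$ be in general position over $K$. If $b(\rho)=b(\rho')$ for all $b\in\Br_{\nr}(X)$, there is a $\wbf$-chain from $\rho$ to $\rho'$.
\end{prop}
\begin{proof}
Put $E:=E(\rho,\rho')$ and $N:=\Ker(W\to F\times F)$. We check condition (iii) of Proposition~\ref{prop:Split}. Let $\chi\colon N\to\mu_q$ be an $E$-equivariant character.

By general position, for every $w\in W$ there is $\gamma\in\Gamma_{K(\mu_q)}$ with $(w,\gamma)\in E$. Such a $\gamma$ acts trivially on $W$ and on $\mu_q$, so $\chi$ is invariant under $w$. Since $W$ and $E$ generate $W\rtimes\Gamma_K$, the character $\chi$ is equivariant for this whole group. It therefore has a transgression
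\[
\tilde b\in\H^2(F\times F\times\Gamma_K,\mu)
\]
for the extension
\[
1\longrightarrow N\longrightarrow W\rtimes\Gamma_K\longrightarrow F\times F\times\Gamma_K\longrightarrow1,
\]
and $\tilde b$ vanishes on $W\rtimes\Gamma_K$.

Let $b\in\H^2(F\times\Gamma_K,\mu)=\Br(X)$ be the pullback of $\tilde b$ along $(g,\gamma)\mapsto(g,\rho'(\gamma),\gamma)$. Over any extension of $K$, the class $b$ vanishes at each $\theta$ admitting a $\wbf$-chain to $\rho'$. Hence $b(\rho')=0$, and $b$ is unramified by Lemma~\ref{lemm:Unramified}. The hypothesis gives $b(\rho)=0$. By functoriality, $b(\rho)$ is the transgression of $\chi$ for $E$.
\end{proof}

\section{Chains over number fields}\label{sec:Global}

\subsection{Absence of Brauer--Manin obstruction}

Let $k\supseteq\mu_p$ satisfy (a) and (b), with the constants \eqref{eq:Constants}.

\begin{prop}\label{prop:GlobalChain}
Let $\rho,\rho'\colon\Gamma_k\to F$. Suppose that, at every place $v\mid p$, they are in general position and Brauer equivalent on $X_{k_v}$. Then there is a $\wbf$-chain from $\rho$ to $\rho'$ over $k$.
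\end{prop}
\begin{proof}
Put $Y:=Y(\rho,\rho')$. By Corollary~\ref{coro:Away} and Proposition~\ref{prop:LocalChain}, there is a family $(y_v)\in\prod_vY(k_v)$. It defines
\[
\varphi\in\Bcal(Y)^\vee,\qquad\varphi(b):=\sum_v\inv_vb(y_v).
\]

Let $L$ be the extension of $k(\mu_q)$ cut out by $(\rho,\rho')$. Its Galois group over $k$ embeds in $F\times F\times\Gal(k(\mu_q)/k)$. The decomposition group at $v_0$ contains $F\times F$ by general position, and it surjects onto the last factor by (b). So it is all of $\Gal(L/k)$. By Lemma~\ref{lemm:BrauerSize}, the map $\Bcal(Y)\to\Bcal(Y_{k_{v_0}})$ is injective.

By \eqref{eq:Constants} and \eqref{eq:Bound}, Corollary~\ref{coro:Values} applies to its image. It gives $y'\in Y(k_{v_0})$ with
\[
\inv_{v_0}\bigl(b(y')-b(y_{v_0})\bigr)=-\varphi(b)\qquad\text{for all }b\in\Bcal(Y).
\]
After replacing $y_{v_0}$ by $y'$, the family is orthogonal to $\Br_{\nr}(Y)$. Since $Y$ is of $p$-type, (F3) gives $Y(k)\neq\varnothing$.
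\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We prove~\ref{Main:1}. For $v\nmid p$, apply Corollary~\ref{coro:Away} and Proposition~\ref{prop:Family}. Let $v\mid p$. The map $\ev_v$ is surjective by Corollary~\ref{coro:Values} and \eqref{eq:Bound}. Given two points with the same image, Lemma~\ref{lemm:General} moves them within their $R$-equivalence classes to a pair in general position. They remain Brauer equivalent, so Proposition~\ref{prop:LocalChain} joins them by a chain. Hence $\ev_v$ is injective.

We turn to~\ref{Main:2}. Let $x,x'\in X(k)$ be represented by $\rho,\rho'$, and suppose that $\ev_v(x)=\ev_v(x')$ for all $v\mid p$. Consider the morphism $f\colon U\to X$ attached to $(\abf,\rho)$ by Proposition~\ref{prop:Family}. The induced maps $U(k_v)\to\H^1(k_v,F)$ are locally constant, and $U$ satisfies weak approximation. Thus endpoints of local $\abf$-chains, prescribed at the places above $p$, can be matched up to conjugation by the endpoint of a global $\abf$-chain. The same holds for $\rho'$.

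Two applications of Lemma~\ref{lemm:General} therefore give global $\abf$-chains from $\rho$ to $\rho_1$ and from $\rho'$ to $\rho_1'$, such that $(\rho_1,\rho_1')$ is in general position at all $v\mid p$. The local invariants have not changed. Proposition~\ref{prop:GlobalChain} now gives a $\wbf$-chain from $\rho_1$ to $\rho_1'$. Altogether,
\begin{equation}\label{eq:Long}
\text{there is an $\abf\wbf\bar\abf$-chain from $\rho$ to $\rho'$,}
\end{equation}
where $\bar\abf$ is $\abf$ reversed. So $x$ and $x'$ are $R$-equivalent. This proves the injectivity assertions.

By~\ref{Main:1}, unramified classes have constant values at each $v\nmid p$. The reciprocity law then shows that the image of $X(k)$ lies in the stated kernel. Conversely, let $(\varphi_v)$ belong to this kernel. Choose $x_v$ with $\ev_v(x_v)=\varphi_v$ for $v\mid p$, and put $x_v:=x_0$ elsewhere. This family is orthogonal to $\Br_{\nr}(X)$. By (F3), a rational point approximates it at the places above $p$. Since the maps $\ev_v$ are locally constant, this point has the required invariants.

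Finally, we prove~\ref{Main:3}. The sequence in \eqref{eq:Long} does not depend on $x'$. Hence the morphism attached to $(\abf\wbf\bar\abf,\rho)$ by Proposition~\ref{prop:Family} maps $U(k)$ onto the $R$-equivalence class of $x$.
\end{proof}

\subsection{Explicit computation of the classes}

\begin{lemm}\label{lemm:Bogomolov}
Put $m:=|F|$ and let $K\supseteq\mu_{m^2}$ be any field. A class in $\H^2(F,\mu_m)$ whose image in $\H^2(F,\mu)$ lies in $\B_0(F)$ inflates to an unramified class on $X_K$. The map $\Bcal(X_K)\to\B_0(F)$ is an isomorphism.
\end{lemm}
\begin{proof}
Let $b$ be such a class. It suffices to show that $b(\rho)$ has trivial residue for all $\kappa\supseteq K$ and all $\rho\colon\Gamma_{\kappa((t))}\to F$. Use the notation of \eqref{eq:Tame}, and let $C$ be the image of $\rho_0$. Since $\mu_e\subseteq\kappa$, the group $C$ commutes with $o(\mu_e)$, and $\rho$ factors as
\[
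\Gamma_{\kappa((t))}\xrightarrow{(c,\rho_0)}G:=\mu_e\times C\longrightarrow F.
\]
Let $b'\in\H^2(G,\mu_m)$ be the pullback of $b$ minus the inflation of $b|_C$. One has
\[
\H^2(G,\mu)=\H^2(C,\mu)\oplus\Hom(\mu_e\otimes C^{\ab},\mu),
\]
where the second component is the commutator pairing. This component is zero for a class pulled back from $\B_0(F)$. Hence $b'$ vanishes in $\H^2(G,\mu)$.

It follows that $b'$ is the Bockstein of a character of $G$. This character takes values in $\mu_m$, so $b'$ already vanishes in $\H^2(G,\mu_{m^2})$. As $\mu_{m^2}\subseteq\kappa$, we get $b(\rho)=b(\rho_0)\in\Br(\kappa)$, which proves the first assertion.

Every class in $\B_0(F)$ is killed by $m$, so it comes from $\H^2(F,\mu_m)$. This gives the surjectivity of $\Bcal(X_K)\to\B_0(F)$. Injectivity is Lemma~\ref{lemm:BrauerSize} with $L=K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:Count}]
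Take a power $q'\ge q$ of $p$ with $[\Qbf_p(\mu_{q'}):\Qbf_p]\ge D$. Every $k\supseteq\mu_{q'}$ satisfies (a) and (b). Lemma~\ref{lemm:Bogomolov} identifies $\Bcal(X)$ and all the $\Bcal(X_{k_v})$ with $\B_0(F)$, compatibly with restriction. Now apply Theorem~\ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:Cycles}]
Here $k$ need not contain $\mu_p$. Assume (i). Choose $\varpi\in k(\mu_p)$ that is a uniformizer at every place above $p$, and a prime $\ell>D$. The field $k':=k(\mu_p,\varpi^{1/\ell})$ has degree prime to $p$ over $k$, and it satisfies (a). It satisfies (b) because $k(\mu_q)/k(\mu_p)$ is a $p$-extension, while the local degrees of $k'/k(\mu_p)$ above $p$ equal $\ell$.

Let $w\mid v\mid p$ be places of $k'$ and $k$, and let $b\in\Br_{\nr}(X_{k'_w})$. Then
\[
\inv_w\bigl(b(x)-b(x')\bigr)=\inv_v\bigl((\operatorname{cor}b)(x)-(\operatorname{cor}b)(x')\bigr)=0.
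\]
So Theorem~\ref{thm:Main} over $k'$ gives (ii).

Assume (ii). The class of $x-x'$ in the Chow group of the compactification is killed by an integer prime to $p$. It is also killed by $|F|$, because $X$ has a cover of degree $|F|$ by the rational variety $\SL_n$. This gives (iii). Finally, (iii) implies (i) because the Brauer pairing factors through rational equivalence.
\end{proof}

\begin{remk}
Let $F$ be the group of order $p^{d^2+2d-1}$ from \cite[\S2.1]{Linh}, with $d\ge4$. It is a central extension of $M\oplus M^\vee$ by $(M\otimes M^\vee)/\langle\mathbf I_d\rangle$, where $M=\mathbf F_p^d$. A homomorphism $\rho\colon\Gamma_k\to F$ has components $x\in\H^1(k,M)$ and $y\in\H^1(k,M^\vee)$, and
\[
x\cup y=\vartheta(\rho)\,\mathbf I_d\qquad\text{for a unique }\vartheta(\rho)\in\Br(k)[p].
\]
By \cite[\S3]{Linh}, the group $\B_0(F)\cong\Zbf/p$ is generated by the class whose value at $\rho$ is $\vartheta(\rho)$. When $k\supseteq\mu_{q'}$, Corollary~\ref{coro:Count} says that $\vartheta$ is a bijection from $X(k)/R$ onto the group of $p$-torsion Brauer classes of $k$ that are trivial away from $p$. The class that obstructs the Hasse principle in \cite{Linh} is thus, over these fields, a complete invariant of $R$-equivalence.
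\end{remk}

\begin{remk}
In the setting of Corollary~\ref{coro:Count}, consider $F$-torsors over open subsets of affine spaces. By Theorem~\ref{thm:Main}, the least number of such torsors whose fibres at $k$-points include all $F$-Galois algebras over $k$ is exactly $|\B_0(F)|^{s-1}$. One torsor therefore suffices over $\Qbf(\mu_{q'})$. If $\B_0(F)\neq0$, the number required over its finite extensions is unbounded.
\end{remk}

\begin{thebibliography}{DLAN17}

\bibitem[Bog87]{Bogomolov} F.~A. Bogomolov. The Brauer group of quotient spaces of linear representations. {\em Izv. Akad. Nauk SSSR Ser. Mat.} 51 (1987).

\bibitem[CT11]{CT} J.-L. Colliot-Th\'el\`ene. Vari\'et\'es presque rationnelles, leurs points rationnels et leurs d\'eg\'en\'erescences. In {\em Arithmetic Geometry}, Lecture Notes in Math. 2009, Springer, 2011.

\bibitem[CTS77]{CTS77} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. La $R$-\'equivalence sur les tores. {\em Ann. Sci. \'Ec. Norm. Sup\'er.} 10 (1977).

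\bibitem[CTS87]{CTS87} J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc. Principal homogeneous spaces under flasque tori: applications. {\em J. Algebra} 106 (1987).

\bibitem[Dem26]{Demeio} J.~L. Demeio. Solvable descent and the Grunwald problem for solvable groups. arXiv:2604.18099.

\bibitem[DLA19]{DLA} C.~Demarche and G.~Lucchini Arteche. Le principe de Hasse pour les espaces homog\`enes: r\'eduction au cas des stabilisateurs finis. {\em Compos. Math.} 155 (2019).

\bibitem[DLAN17]{DLAN} C.~Demarche, G.~Lucchini Arteche, and D.~Neftin. The Grunwald problem and approximation properties for homogeneous spaces. {\em Ann. Inst. Fourier} 67 (2017).

\bibitem[DT06]{DT} N.~M. Dunfield and W.~P. Thurston. Finite covers of random 3-manifolds. {\em Invent. Math.} 166 (2006).

\bibitem[Gil97]{Gille} P.~Gille. La $R$-\'equivalence sur les groupes alg\'ebriques r\'eductifs d\'efinis sur un corps global. {\em Publ. Math. IH\'ES} 86 (1997).

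\bibitem[HW20]{HW} Y.~Harpaz and O.~Wittenberg. Z\'ero-cycles sur les espaces homog\`enes et probl\`eme de Galois inverse. {\em J. Amer. Math. Soc.} 33 (2020).

\bibitem[IL09]{IL} V.~V. Ishkhanov and B.~B. Lur'e. Embedding problem with nonabelian kernel for local fields. {\em J. Math. Sci. (N.Y.)} 161 (2009), 553--557.

\bibitem[Kol99]{Kollar99} J.~Koll\'ar. Rationally connected varieties over local fields. {\em Ann. of Math.} 150 (1999).

\bibitem[LA19]{LA} G.~Lucchini Arteche. The unramified Brauer group of homogeneous spaces with finite stabilizer. {\em Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[Lab67]{Labute} J.~P. Labute. Classification of Demushkin groups. {\em Canad. J. Math.} 19 (1967).

\bibitem[Lin26]{Linh} Nguyen Manh Linh. Homogeneous spaces with transcendental Brauer--Manin obstruction to the Hasse principle. arXiv:2606.09214.

\bibitem[Man86]{Manin} Yu.~I. Manin. {\em Cubic Forms}. Second edition, North-Holland, 1986.

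\bibitem[MB02]{MB} L.~Moret-Bailly. Sur la $R$-\'equivalence de torseurs sous un groupe fini. arXiv:math/0203151.

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg. {\em Cohomology of Number Fields}. Second edition, Springer, 2008.

\bibitem[Pir12]{Pirutka} A.~Pirutka. $R$-equivalence on low degree complete intersections. {\em J. Algebraic Geom.} 21 (2012).

\bibitem[Sal84]{Saltman} D.~J. Saltman. Noether's problem over an algebraically closed field. {\em Invent. Math.} 77 (1984).

\bibitem[Zha26]{Zhang} C.~Zhang. Arithmetic purity of strong approximation for complete intersections of large dimension. arXiv:2608.27027.

\end{thebibliography}
\end{document}
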